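\documentclass[reqno, 12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\bar{\mathbb{Q}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fo}{\mathfrak{o}}

\title[Rational solutions of first-order difference equations]{Computing rational solutions of \\ first-order algebraic difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
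We give algorithms that find all the rational solutions of an arbitrary first-order algebraic shift, $q$-difference, or Mahler equation with rational function coefficients. In the first two cases we prove that the rational solutions have bounded degree, which settles a problem left open by Vo and Zhang. Except for the solutions that come from finitely many computable Riccati equations, the bound is explicit and linear in the degree of the coefficients. In the Mahler case the degrees can be unbounded, and we show that every solution arises by substituting a power of the variable into a rational function of computably bounded degree.
\end{abstract}

\maketitle

\section{Introduction}\label{intro-sec}

Let $C$ be an algebraically closed field of characteristic zero, and consider the equation
\begin{equation}\label{main-eq}
P\bigl(x,y(x),y(\phi(x))\bigr)=0,
\end{equation}
where $0\neq P\in C[x,Y,Z]$ and $\phi$ is one of the following maps: (S) the shift $x+1$; (Q) a dilation $qx$, where $q\in C^\times$ is not a root of unity; or (M) a power $x^m$ with $m\geq 2$. We fix integers $D\geq 2$ and $H\geq 1$ such that $\deg_YP,\deg_ZP\leq D$ and $\deg_xP\leq H$. Our goal is to determine all the solutions $y\in C(x)$. Those of a given degree can be found with undetermined coefficients, so the problem is to understand the solutions of large degree.

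Eremenko \cite{eremenko} proved that the rational solutions of a first-order algebraic \emph{differential} equation have bounded degree. For difference equations such bounds were known for special classes. Riccati equations are solved in \cite{petkovsek} for (S), in \cite{app} for (Q), and in \cite{cddm} for (M). Ingram \cite{ingram} showed that the rational solutions of $y(x+1)=R(x,y(x))$ have degree at most $3\deg_xR$ if $\deg_yR\geq 2$, and Shkaravska and van Eekelen \cite{sve} bounded the degrees of polynomial solutions under additional hypotheses. Feng, Gao, and Huang \cite{fgh} treated autonomous shift equations assuming a degree bound, and Vo and Zhang \cite{vo-zhang} supplied that bound. The existence of a bound for non-autonomous equations is stated as an open problem in \cite[\S2]{vo-zhang}.

We solve this problem with no restriction on $P$. In cases (S) and (Q), Theorem~\ref{sq-thm} states that every rational solution of degree greater than
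\[
D^{400D}H
\]
is obtained by a rational substitution from a solution of one of finitely many Riccati equations. It follows that the degrees of all rational solutions are bounded, and that the solutions can be computed when $C=\Qbar$. The Riccati equations cannot be omitted, since no bound in terms of $D$ and $H$ holds for them (\S\ref{riccati-ex}). As a consequence, we decide in Corollary~\ref{general-cor} whether \eqref{main-eq} has a solution depending rationally on an arbitrary constant, which is \cite[Problem~1.1]{vo-zhang}.

A comparison of the degrees of $y(x)$ and $y(\phi(x))$, as in \cite{eremenko, ingram}, settles every equation except those with $\deg_YP=\deg\phi\cdot\deg_ZP$. For the remaining ones, we use the fact that a solution gives a rational point on each of the curves obtained by iterating \eqref{main-eq}. If one of these curves has positive genus, we bound the height of that point, using Tan's effective form \cite{tan} of the Mordell conjecture over function fields when the genus is at least two. If they all have genus zero, we use Pakovich's orbifold method \cite{pakovich} to construct a differential that the equation preserves up to a scalar. Iterated fiber products of small genus were studied with this method in \cite{pakovich-orbits}, for a single rational map over a number field.

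Case (M) presents a further difficulty. The iterated curves give no information about an equation $y(x^m)=R(x,y(x))$ with $\deg_yR=m$, and the example $y(x^2)=y(x)^2$ shows that there is no degree bound. When $R$ does not depend on $x$ this is a semiconjugacy equation, of the kind studied in \cite{pakovich-finiteness}. We handle general $R$ by also adjoining the functions $y(\zeta x)$, where $\zeta$ is a root of unity of order dividing a power of $m$. The result, Theorem~\ref{mahler-thm}, is that every rational solution has the form $\Xi(x,x^j)$, where the degree of $\Xi$ is bounded by a computable function of $m$, $D$, and $H$. In all three cases our bounds are large, and we make no claim of practical efficiency.

The paper is arranged as follows. In \S\ref{prelim-sec} we attach a family of curves to a solution of \eqref{main-eq}. Curves of positive genus are treated in \S\ref{genus-sec} and curves of genus zero in \S\ref{flat-sec}. In \S\ref{reduction-sec} we combine these results to reduce \eqref{main-eq} to an explicit equation. We complete cases (S) and (Q) in \S\ref{sq-sec} and case (M) in \S\ref{mahler-sec}. The examples in \S\ref{examples-sec} illustrate the different possibilities.

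\section{Preliminaries on heights and iterated curves}\label{prelim-sec}

We write $k=C(x)$ and $\sigma(f)=f\circ\phi$ for $f\in k$. We set $m=\deg\phi$, so that $m=1$ in cases (S) and (Q). For a polynomial or rational function $R$ over $k$, we denote by $R^\sigma$ the result of applying $\sigma$ to its coefficients.

Let $h$ be the Weil height on $\bar{k}$, normalized so that $h(f)=\deg f$ for $f\in k$. Thus $h(\sigma f)=m\,h(f)$. We use the following standard facts \cite[Ch.~3]{lang}. The height of a sum or product is at most the sum of the heights. The height of a root of a nonzero polynomial is at most the projective height of its coefficients. In particular, a root $a$ of $0\neq G\in C[x,W]$ has $h(a)\leq \deg_xG$; and if $G$ is irreducible then $\deg_xG=h(a)\deg_WG$.

Every solution of \eqref{main-eq} satisfies an irreducible factor of $P$, so in the proofs we assume that $P$ is irreducible. The next lemma is an explicit instance of the quasi-equivalence of heights on a curve (cf.~\cite{eremenko, ffs}).

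\begin{lem}\label{easy-lem}
Suppose $y\in k$ solves \eqref{main-eq} and $h(y)>5m^2D^6H$. Then neither $\partial P/\partial Y$ nor $\partial P/\partial Z$ vanishes at $(x,y,\sigma y)$, and $\deg_YP=m\deg_ZP$.
\end{lem}

\begin{proof}
Put $z=\sigma y$, $d=\deg_ZP$, and $e=\deg_YP$. If $de=0$ then $h(y)\leq H$, so $d,e\geq1$. If a partial derivative vanishes, then $y$ or $z$ is a root of the resultant of $P$ and that derivative, whence $h(y)\leq 2DH$.

For $N\geq d$ let $A=\lfloor eN/d\rfloor$, and consider the identity $G_2Z^N-G_1=G_3P$, where $G_1,G_2$ have degrees at most $(A,d-1)$ in $(Y,Z)$ and $G_3$ has degrees at most $(A-e,N-1)$. This is a system of $(A+1)(N+d)\leq 4eN^2$ linear equations over $k$, and the unknowns outnumber the equations by $(A+1)d-eN>0$. By Cramer's rule it has a nonzero polynomial solution of degree at most $4eN^2H$ in $x$. Comparing degrees in $Z$ shows that $G_2\neq0$ and $P\nmid G_2$. If $G_2(x,y,z)=0$, then $z$ is a root of $\Res_Y(P,G_2)\neq 0$, so $h(z)\leq 5e^2N^2H$. Otherwise $z^N=(G_1/G_2)(x,y,z)$, and therefore
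\[
(N-d+1)h(z)\leq \tfrac{eN}{d}\,h(y)+4eN^2H.
\]
If $e<md$, we take $N=md^2$. Since $h(z)=mh(y)$, both alternatives then give $h(y)\leq 5m^2D^6H$. If $e>md$, we exchange the roles of $Y$ and $Z$ and take $N=e^2$, with the same conclusion.
\end{proof}

From now on, $y\in k$ is a solution at which both partial derivatives are nonzero. Let $t$ be an indeterminate and $Y_0=y+t$. By Hensel's lemma there is a unique $Y_1\in\sigma y+tk[[t]]$ with $P(x,Y_0,Y_1)=0$, and $Y_1-\sigma y$ is a uniformizer of $k[[t]]$. We extend $\sigma$ to a continuous endomorphism of $k((t))$ by $\sigma t=Y_1-\sigma y$, and we set
\[
Y_i=\sigma^i(Y_0)\qquad\text{and}\qquad F_{i,j}=k(Y_i,\dots,Y_j)\qquad\text{for } 0\leq i\leq j.
\]
Then $P^{\sigma^i}(Y_i,Y_{i+1})=0$, and each $Y_i-\sigma^iy=\sigma^it$ is a uniformizer.

Let $\mathcal{F}$ be the algebraic closure of $k(t)$ in $k((t))$. By a \emph{function field} we mean a finitely generated extension $F\neq k$ of $k$ inside $\mathcal{F}$. Since $k$ is algebraically closed in $k((t))$, such an $F$ corresponds to a geometrically irreducible smooth projective curve over $k$. The $t$-adic valuation gives a $k$-rational point $o$ on this curve, and $Y_i(o)=\sigma^iy$. Genus, places, and ramification are always taken over $\bar{k}$. We write $F^\sigma=k\cdot\sigma(F)$. This is the function field of the base change of the curve along $\sigma:k\to k$, so the operation $F\mapsto F^\sigma$ preserves genera, degrees of extensions, and ramification indices.

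\begin{defn}\label{size-def}
Let $n\geq2$ and $b\geq1$. A function field $M$ has \emph{size} $(n,b)$ \emph{over} $Y_i$ if $M=k(Y_i,W)$, where $G(x,Y_i,W)=0$ for an irreducible polynomial $G$ over $C$ of degree at most $b$ in $x$ and at most $n$ in each of the other two variables.
\end{defn}

\begin{lem}\label{size-lem}
If $0\leq i\leq j\leq N+1$, then $F_{i,j}$ has size $(D^{2N+3},\,m^ND^{2N+3}H)$ over $Y_i$.
\end{lem}

\begin{proof}
The algebraic closure of $C(x,Y_i)$ carries a height $h_x$ with constant field $C(Y_i)$, and a height $h_Y$ with constant field $k$. For $i\leq l\leq N$, the relation between $Y_l$ and $Y_{l+1}$ gives
\[
h_x(Y_{l+1})\leq Dh_x(Y_l)+m^lH\qquad\text{and}\qquad h_Y(Y_{l+1})\leq Dh_Y(Y_l).
\]
Hence $h_x(Y_l)\leq m^ND^lH$ and $h_Y(Y_l)\leq D^l$ for $l\leq N+1$. A general $C$-linear combination $W$ of $Y_i,\dots,Y_j$ generates $F_{i,j}$ over $k(Y_i)$. It has degree at most $D^{N+1}$, and satisfies $h_x(W)\leq m^ND^{N+2}H$ and $h_Y(W)\leq D^{N+2}$. Multiplying each height by the degree gives the result.
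\end{proof}

\section{Curves of positive genus}\label{genus-sec}

In this section $M$ is a function field of size $(n,b)$ over $Y=Y_i$, with $M\neq k(Y)$. Note that $h(y)\leq h(Y(o))$. With $G$ as in Definition~\ref{size-def}, let $B(x,Y)$ be the squarefree part of $\Res_W(G,\partial G/\partial W)$. Then $\deg_xB<2nb$ and $1\leq\deg_YB<2n^2$, and the finite branch points of $M/k(Y)$ are roots of $B$. Let $S\subset\PP^1(C)$ consist of $0$, $\infty$, and the zeros of $\Res_Y(B,\partial B/\partial Y)$. Then
\[
|S|\leq 8n^3b,
\]
and the divisor $\mathcal{B}=\{B=0\}\cup\{Y=\infty\}$ is finite \'etale over $\PP^1\setminus S$.

We recall a consequence of purity and Abhyankar's lemma \cite[Exp.~X, \S3 and Exp.~XIII, \S5]{sga1}.

\begin{lem}\label{good-lem}
Let $X\to\PP^1_k$ be a cover of smooth projective curves that is branched only over $\infty$ and roots of $B$. Let $\mathcal{O}$ be the local ring of a point $x_0\notin S$. After replacing $\mathcal{O}$ with a discrete valuation ring above it in a finite extension of $k$, the normalization of $\PP^1_{\mathcal{O}}$ in $X$ is \'etale outside $\mathcal{B}$ and smooth over $\mathcal{O}$. No extension is needed if this normalization is already \'etale outside $\mathcal{B}$.
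\end{lem}

\begin{thm}\label{tan-thm}
Let $\mathcal{X}\to\PP^1$ be a relatively minimal fibration of genus $g\geq2$ with $s$ singular fibers, and let $\omega$ be its relative canonical divisor. Then $\omega$ is nef, and every section $\fo$ satisfies $-\fo^2=\omega\cdot\fo\leq 3(2g-1)s$.
\end{thm}

The first assertion is Arakelov's theorem (see \cite{beauville}). The second is clear for a trivial fibration, and otherwise follows from Tan's inequality $\omega\cdot\fo\leq(2g-1)(3s-2)-\omega^2$ \cite[Thm.~A]{tan}. These results hold over $C$ by the Lefschetz principle.

\begin{prop}\label{mordell-prop}
If $M$ has genus $g\geq2$, then $h(Y(o))\leq 100n^6b$.
\end{prop}

\begin{proof}
Let $\mathcal{X}'$ be a resolution of the normalization of $\PP^1_x\times\PP^1_Y$ in $M$, and let $\pi:\mathcal{X}'\to\mathcal{X}$ be the contraction to the relatively minimal model over $\PP^1_x$. By Lemma~\ref{good-lem}, the singular fibers of $\mathcal{X}$ lie over $S$. Let $\fo$ be the section defined by $o$, and let $\ff$ be a fiber. Since $g\leq(n-1)^2$, Theorem~\ref{tan-thm} gives $\omega\cdot\fo\leq T:=48n^5b$.

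For general $c\in C$, the curve $L'=\{Y=c\}\subset\mathcal{X}'$ is smooth and nef, has no vertical component, and has self-intersection zero. By adjunction, $L'\cdot K_{\mathcal{X}'/\PP^1}$ is the degree of the ramification divisor of $x:L'\to\PP^1$. This map has degree at most $n$ and at most $2nb$ branch points. Hence the nef divisor $L=\pi_*L'$ satisfies
\[
L\cdot\omega\leq 2n^2b,\qquad L\cdot\ff\leq n,\qquad\text{and}\qquad L\cdot\fo\geq h(Y(o)).
\]
The divisors $A=\omega+T\ff$ and $N=\fo+T\ff$ are nef, with $A^2\geq4(g-1)T$ and $A\cdot N\leq2gT$. By the Hodge index theorem we may apply the Cauchy--Schwarz inequality to the components of $L$ and $N$ orthogonal to $A$. Since $L^2,N^2\geq0$, this gives $A^2(L\cdot N)\leq2(A\cdot L)(A\cdot N)$. Therefore
\[
h(Y(o))\leq L\cdot N\leq 2A\cdot L\leq 4n^2b+96n^6b.\qedhere
\]
\end{proof}

Rational points on an elliptic curve need not have bounded height, so in genus one we must use the difference equation.

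\begin{prop}\label{elliptic-prop}
Let $E\ni Y$ be a function field of genus one with $[E:k(Y)]\leq12n$, branched only over $\infty$ and roots of $B$. If $EE^\sigma$ also has genus one, then $h(Y(o))\leq 100n^6b$.
\end{prop}

\begin{proof}
We regard $E$, $E^\sigma$, and $EE^\sigma$ as elliptic curves with origin $o$. They are isogenous over $k$, so they have the same places of bad reduction \cite[\S1]{serre-tate}. Let $\Sigma$ be the set of bad places of $E$ that lie in $C$ in case (S), or in $C^\times$ in the other cases. Since $\phi$ is \'etale there, $\phi^{-1}(\Sigma)=\Sigma$. As $\Sigma$ is finite, it is empty.

Thus $E$ has a Weierstrass equation with coefficients $a_4,a_6\in C[x,x^{-1}]$ such that $4a_4^3+27a_6^2=c_0x^l$, where $c_0\in C^\times$. Put $\xi=x^{1/12}$. The point $(a_4\xi^{-4l},a_6\xi^{-6l})$ of the genus one curve $4U^3+27V^2=c_0$ must be constant. Hence, over $C(\xi)$, our curve is a constant elliptic curve $E_0$, and $E_0(C(\xi))=E_0(C)$.

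By Lemma~\ref{good-lem} and the uniqueness of smooth proper models in genus one, $Y$ extends over $\PP^1\setminus S$ to a finite morphism from $E_0\times\PP^1_\xi$ to $\PP^1_Y\times\PP^1_\xi$ that is \'etale outside $\mathcal{B}$. Here we use that these properties descend along a faithfully flat extension of $\mathcal{O}$.

A point $z\in E_0(\bar{k})$ is a morphism $z:\mathcal{T}\to E_0$ from a cover $\mathcal{T}$ of $\PP^1_\xi$. The formula $\hat{h}(z)=\deg(z)/\deg(x|_{\mathcal{T}})$ defines a positive semidefinite quadratic form that vanishes on $E_0(C)$. Choose general $c,c'\in C$, and write $Y^{-1}(c)=\{z_j\}$ and $Y^{-1}(c')=\{z'_l\}$. Let $S'$ be the union of $S$ and the zeros of $B(x,c)B(x,c')$, so that $|S'|\leq9n^3b$. All these points are defined over a cover $\mathcal{T}$ that is \'etale outside $S'$, and $z_j-z_l'$ can meet the origin only above $S'$. If $z_j-z_l'$ is nonconstant, the Riemann--Hurwitz formula gives
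\[
\deg(z_j-z'_l)\leq 2g(\mathcal{T})-2+|x^{-1}(S')|=(|S'|-2)\deg(x|_{\mathcal{T}}).
\]
So $\hat{h}(z_j-z'_l)\leq|S'|$ in all cases. Since $\sum_lz'_l$ is defined over $C(\xi)$, it is constant. The triangle inequality for $\hat{h}^{1/2}$, applied to $\sum_l(z_j-z'_l)$, now shows that $\hat{h}(z_j)\leq|S'|$.

For general $c$, the divisor of zeros of $Y-c$ on $E_0\times\PP^1_\xi$ has no vertical component. Its intersection number with the zero section is therefore $12\sum_j\hat{h}(z_j)$. This bounds the number $12h(Y(o))$ of zeros of $Y(o)-c$ on $\PP^1_\xi$. Hence $h(Y(o))\leq 12n|S'|\leq108n^4b\leq 100n^6b$.
\end{proof}

\begin{cor}\label{genus-cor}
If $F\ni Y$ is a function field of positive genus with $FF^\sigma\subseteq M$, then $h(y)\leq100n^6b$.
\end{cor}

\begin{proof}
Either $M$ has genus at least two, or $F$ and $FF^\sigma$ both have genus one.
\end{proof}

\section{Curves of genus zero}\label{flat-sec}

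By a \emph{differential} on a function field $F$ we mean an expression $\theta=f\,(du)^{12}$ with $f\in F^\times$ and $u\in F\setminus k$. We put $\sigma\theta=\sigma(f)(d\sigma u)^{12}$, which is a differential on $F^\sigma$. If a place $\fq$ of an extension of $F$ lies over $\fp$ with ramification index $e$, then
\begin{equation}\label{order-eq}
12+\ord_\fq\theta=e\,(12+\ord_\fp\theta).
\end{equation}

\begin{defn}
A differential $\theta$ is \emph{flat} on a function field $F$ of genus zero if at every place $\fp$ we have $\ord_\fp\theta=12/\nu_\fp-12$ for some $\nu_\fp\in\{1,2,\dots,\infty\}$.
\end{defn}

A flat differential has no zeros, and has $24$ poles counted with multiplicity. Thus $\sum(1-1/\nu_\fp)=2$, and the list of the $\nu_\fp>1$, which we call the \emph{signature}, is one of
\[
(2,2,2,2),\ (3,3,3),\ (2,4,4),\ (2,3,6);\qquad\text{or}\qquad(\infty,\infty),\ (2,2,\infty).
\]
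We call $\theta$ \emph{elliptic} in the first four cases and \emph{toric} in the last two. By \eqref{order-eq}, if $\theta$ is flat on $F$, then it is flat, and of the same kind, on every subfield on which it is defined.

The first step in the following proof is Pakovich's argument for \cite[Thm.~1.2]{pakovich}.

\begin{lem}\label{flat-lem}
Let $L_0\subseteq L_1\subseteq\dots\subseteq L_r\subseteq L_\infty$ and $L'\supseteq L_0$ be function fields, and let $a=[L':L_0]$. Suppose that:
\begin{enumerate}
\item[(i)] $L'L_\infty$ has genus zero, and $[L'L_\infty:L_\infty]=a$;
\item[(ii)] $[L_{i+1}:L_i]\leq d$ for $0\leq i<r$, and $a>\max(60,12d)$; and
\item[(iii)] $[L_\infty:L_r]>84a$.
\end{enumerate}
Then there is a differential on $L_0$ that is flat on $L_r$.
\end{lem}

\begin{proof}
For a place $\fp$ of $L_i$, let $\nu_i(\fp)$ be the order of the local monodromy of $L'L_i/L_i$ at $\fp$. By (i), these covers have degree $a$ and are obtained from one another by base change. So if $j>i$ and the place $\fq$ of $L_j$ lies over $\fp$ with index $e$, then
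\begin{equation}\label{nu-eq}
\nu_j(\fq)=\nu_i(\fp)/\gcd(\nu_i(\fp),e).
\end{equation}

Fix $i\leq r$ and let $N=[L_\infty:L_i]$. By \eqref{nu-eq}, at most $N/\nu_i(\fp)$ places $\fq$ over $\fp$ have $\nu_\infty(\fq)=1$. Since $L'L_\infty$ has genus zero, at most $2a-2$ places in all have $\nu_\infty(\fq)>1$. The Riemann--Hurwitz formula for $L_\infty/L_i$ gives
\[
2N-2\geq N\sum_\fp\Bigl(1-\frac1{\nu_i(\fp)}\Bigr)-(2a-2).
\]
By (iii) the sum is less than $2+\frac1{42}$. A sum of this form that exceeds $2$ is at least $2+\frac{1}{42}$, so ours is at most $2$.

If the sum equals $2$, the values $\nu_i(\fp)>1$ form an elliptic signature. If it is less than $2$, the geometric Galois closure of $L'L_i/L_i$ has genus zero. Its group has order at least $a>60$, so it is cyclic or dihedral. The values $\nu_i(\fp)>1$ are then $(\nu,\nu)$ or $(2,2,\nu)$, with $\nu\geq a/2>6d$.

Define $\bar\nu_i(\fp)=\nu_i(\fp)$ if $\nu_i(\fp)\leq6$, and $\bar\nu_i(\fp)=\infty$ otherwise. The divisor $\sum(12/\bar\nu_i(\fp)-12)\fp$ is integral, has degree $-24$, and is stable under $\operatorname{Gal}(\bar{k}/k)$. By Hilbert's Theorem~90 it is the divisor of a differential $\theta_i$ on $L_i$, which is flat.

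Finally, let $i<r$ and let $\fq$ be a place of $L_{i+1}$ over $\fp$, with index $e\leq d$. By \eqref{nu-eq}, $\bar\nu_{i+1}(\fq)=\infty$ exactly when $\bar\nu_i(\fp)=\infty$, and $e/\bar\nu_i(\fp)\geq1/\bar\nu_{i+1}(\fq)$ in all cases. By \eqref{order-eq}, $\operatorname{div}\theta_i\geq\operatorname{div}\theta_{i+1}$ on $L_{i+1}$. These divisors have the same degree, so they are equal. Hence all the $\theta_i$ are proportional.
\end{proof}

\begin{lem}\label{unique-lem}
Let $M_0,M'\subseteq M$ be function fields with $[M:M_0]>24[M:M']$. Let $\theta$ and $\theta'$ be differentials on $M_0$. If $\theta$ is flat on $M$, and $\theta'$ is defined and flat on $M'$, then $\theta'\in k^\times\theta$.
\end{lem}

\begin{proof}
On $M$, the differential $\theta$ has no zeros, and by \eqref{order-eq} $\theta'$ has at most $24[M:M']$ poles counted with multiplicity. So the function $\theta'/\theta\in M_0$ has degree less than $[M:M_0]$ on $M$, and must be constant.
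\end{proof}

We now treat the two kinds of flat differential in turn.

\begin{prop}\label{lattes-prop}
Let $M$ have size $(n,b)$ over $Y=Y_i$, and let $F\ni Y$ be a function field with $FF^\sigma\subseteq M$ and $[M:F]>4$. Suppose that $\theta$ is a differential on $F$ that is flat and elliptic on $M$, and that $\sigma\theta\in k^\times\theta$. Then $h(y)\leq100n^6b$.
\end{prop}

\begin{proof}
Since $\theta$ has at most four distinct poles on $M$, every pole of $\theta$ on $F$ ramifies in $M$. So the value of $Y$ at such a pole is $\infty$ or a root of the polynomial $B$ of \S\ref{genus-sec}. If $o$ is a pole, this gives $h(y)\leq 2nb$.

Otherwise, after scaling $\theta$, we have $\theta=(\eta\,dY)^{12}$ with $\eta\in1+tk[[t]]$, and $\eta\in\mathcal{F}$. The Kummer extensions $F(\eta)/F$ and $M(\eta)/M$ have ramification index $\nu_\fp$ over each place $\fp$. By \eqref{order-eq}, $\theta$ has neither zeros nor poles on $E=F(\eta)$ or on $M(\eta)$, so both have genus one.

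The element $\frac{\sigma\eta}{\eta}\cdot\frac{d\sigma Y}{dY}$ of $\mathcal{F}$ has its twelfth power in $k$, so it lies in $k$. Hence $\sigma\eta\in M(\eta)$, and $EE^\sigma\subseteq M(\eta)$ has genus one. Proposition~\ref{elliptic-prop} now applies to $E$.
\end{proof}

\begin{rem}\label{toric-rem}
Suppose that $\theta$ is flat and toric on $M$. Fix a $1$-form $\alpha$ over an algebraic closure of $M$ with $\alpha^{12}=\theta$. For a subfield $L\subseteq M$ on which $\theta$ is defined, put $\widehat{L}=\bar{k}L(\alpha/du)$, which does not depend on the choice of $u\in L\setminus k$.

In a suitable coordinate on $\bar{k}L$, the differential $\theta$ is a constant multiple of $(dw/w)^{12}$ or of $(ds)^{12}/(s^2-4)^6$, according to its signature. In the second case we write $s=w+w^{-1}$. In both cases $\widehat{L}=\bar{k}(w)$ and $\alpha\in\bar{k}^\times dw/w$, and $[\widehat{L}:\bar{k}L]$ is $1$ or $2$ according to the signature. We will use two consequences.
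\begin{enumerate}
\item If $\widehat{M}=\bar{k}(w)$, then $\widehat{L}=\bar{k}(w^j)$ with $j=[\widehat{M}:\widehat{L}]$. Indeed, the coordinate on $\widehat{L}$ has zeros and poles only at $w=0$ and $w=\infty$.
\item Since $\widehat{M}=M\widehat{L}$, the degree $[\widehat{M}:\widehat{L}]$ is $[M:L]$ or $\frac12[M:L]$.
\end{enumerate}
\end{rem}

\section{Reduction to explicit equations}\label{reduction-sec}

We keep the notation of \S\ref{prelim-sec}, and we set
\[
\mu=\lceil\log_2m\rceil,\qquad \ell=26+7\mu,\qquad\text{and}\qquad N=\ell D.
\]

\begin{prop}\label{reduction-prop}
Suppose $y\in k$ solves \eqref{main-eq} and $h(y)>100\,m^ND^{14N+21}H$. Then $F=F_{0,N}$ has genus zero, $F^\sigma\subseteq F$, and $[F:F^\sigma]=m$.
\end{prop}

\begin{proof}
Lemma~\ref{easy-lem} applies to $y$, so the fields $F_{i,j}$ are defined. The bound in the statement equals $100n^6b$ for the size $(n,b)$ of Lemma~\ref{size-lem}. By Corollary~\ref{genus-cor} with $M=F_{0,N+1}$, the field $F_{0,N}$ has genus zero.

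As in Cohn's theory of the limit degree \cite{cohn}, consider
\[
d_j=[F_{0,j+1}:F_{0,j}]\qquad\text{and}\qquad e_j=[F_{0,j+1}:F_{1,j+1}].
\]
We have $d_{j+1}\leq[F_{1,j+2}:F_{1,j+1}]=d_j\leq D$. Computing $[F_{0,j+2}:F_{1,j+1}]$ in two ways gives $d_{j+1}e_j=e_{j+1}d_j$. Since $e_0=md_0$ by Lemma~\ref{easy-lem}, we have $e_j=md_j$ for every $j$. If $d_{N-1}=1$, then $F=F_{0,N-1}$, and $F^\sigma=F_{1,N}$ has index $m$ in $F$, as claimed.

Suppose instead that $d_{N-1}\geq2$. Then there is a $j\leq N-\ell$ such that $d_j=\dots=d_{j+\ell-1}=:d\geq2$. Put $e=md$ and $r=7+\mu$, and let
\[
L_i=F_{6,\,j+6+i}\quad(0\leq i\leq r),\qquad L_\infty=F_{6,\,j+\ell},\qquad L'=F_{0,\,j+6}.
\]
Then $[L_{i+1}:L_i]=d$ and $[L':L_0]=[L'L_\infty:L_\infty]=e^6>\max(60,12d)$. Moreover $[L_\infty:L_r]=d^{13+6\mu}\geq128e^6$. By Lemma~\ref{flat-lem}, there is a differential $\theta$ on $L_0$ that is flat on $L_r$.

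Both $\theta$ and $\sigma\theta$ are defined on $L_1$, and $\sigma\theta$ is flat on $L_{r-1}^\sigma$, which has index $e$ in $L_r$. Since $[L_r:L_1]=d^{6+\mu}\geq32e$, Lemma~\ref{unique-lem} shows that $\sigma\theta\in k^\times\theta$. Proposition~\ref{lattes-prop}, applied to $L_0\subset L_r$ with $Y=Y_6$, now shows that $\theta$ cannot be elliptic.

So $\theta$ is toric. Being proportional to $\sigma^2\theta$, it is defined on $J_0=F_{8,j+8}$. The subfields
\[
J_1=F_{6,j+8},\qquad J_2=F_{8,j+10},\qquad\text{and}\qquad J=J_1J_2=F_{6,j+10}
\]
of $L_r$ have degrees $e^2$, $d^2$, and $d^2e^2$ over $J_0$. Since $\widehat{J}=\widehat{J}_1\widehat{J}_2$, Remark~\ref{toric-rem}(1) shows that $[\widehat{J}:\widehat{J}_0]$ is the least common multiple of $[\widehat{J}_1:\widehat{J}_0]$ and $[\widehat{J}_2:\widehat{J}_0]$. By Remark~\ref{toric-rem}(2), both of these divide $e^2$, whereas $[\widehat{J}:\widehat{J}_0]\geq\frac12d^2e^2>e^2$. This is a contradiction.
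\end{proof}

\section{Shift and $q$-dilation equations}\label{sq-sec}

In this section we are in case (S) or (Q), so that $m=1$ and $N=26D$.

\begin{thm}\label{sq-thm}
Let $0\neq P\in C[x,Y,Z]$, and let $\phi$ be as in \textup{(S)} or \textup{(Q)}.
\begin{enumerate}
\item[(i)] There is a finite set of pairs $(\Psi,R)$, where $\Psi\in k(U)\setminus k$ and $R\in\mathrm{PGL}_2(k)$ satisfy $P(x,\Psi,\Psi^\sigma\circ R)=0$, with the following property. Every solution $y\in k$ of \eqref{main-eq} with $\deg y>D^{400D}H$ equals $\Psi(u_0)$ for one of these pairs and some solution $u_0\in\PP^1(k)$ of the Riccati equation $\sigma u_0=R(u_0)$.
\item[(ii)] The solutions $y\in k$ of \eqref{main-eq} have bounded degree.
\item[(iii)] If $C=\Qbar$, then the pairs in \textup{(i)} and a bound in \textup{(ii)} can be computed from $P$ and $\phi$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $P$ is irreducible. Consider the subvariety of $\mathbb{A}_k^{N+1}$ defined by $P^{\sigma^i}(Z_i,Z_{i+1})=0$ for $0\leq i<N$. Take each component over $k$ that is a geometrically irreducible curve of genus zero on which $Z_0$ is not constant. By Tsen's theorem it has a birational parametrization $(\Psi_0,\dots,\Psi_N)$ over $k$. We list the pairs $(\Psi_0,R)$ with $R\in\mathrm{PGL}_2(k)$ and $\Psi_1=\Psi_0^\sigma\circ R$. These are read off from the factors of the numerator of $\Psi_1(U)-\Psi_0^\sigma(V)$, so there are finitely many. All these steps are effective when $C=\Qbar$.

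Let $\deg y>D^{400D}H\geq100D^{364D+21}H$. By the Jacobian criterion, $(Y_0,\dots,Y_N)$ is the generic point of a component of our variety. By Proposition~\ref{reduction-prop}, this component has genus zero. Hence $F_{0,N}=k(u)$ with $Y_i=\Psi_i(u)$, and by the same proposition $\sigma u=R(u)$ with $\deg R=1$. Since $Y_1=\sigma Y_0$, the pair $(\Psi_0,R)$ is on our list. Evaluating at $o$ proves (i), with $u_0=u(o)$.

It remains to bound the degrees of the solutions of each Riccati equation. If $R$ is the identity, then $u_0$ is constant. Otherwise, after a constant change of coordinate, we may assume that $R(\infty)\neq\infty$. If $\gamma U+\delta$ is the denominator of $R$, then $v=\gamma u_0+\delta$ satisfies an equation $v\sigma(v)+a_1v+a_0=0$ with $a_0,a_1\in k$ and $a_0\neq0$. By \cite{petkovsek} in case (S), and by \cite{app} in case (Q), there is a finite list of elements $v_i\in k$ such that every solution is $v_i\,\sigma(f)/f$, where $f$ is a polynomial solution of a homogeneous linear equation determined by $v_i$. The degrees of these polynomials are bounded. When $C=\Qbar$, the algorithms given there compute the list and the bound. This proves (ii) and (iii).
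\end{proof}

\begin{rem}\label{sq-rem}
To find all the rational solutions when $C=\Qbar$, we first compute the bound of Theorem~\ref{sq-thm}. For each $s$ up to that bound, we substitute into \eqref{main-eq} a rational function of degree $s$ with undetermined coefficients. This produces equations for the quasi-projective variety $V_s$ of solutions of degree $s$. Elimination then decides whether the set of solutions is empty, finite, or infinite.
\end{rem}

Following \cite{vo-zhang}, a \emph{strong rational general solution} of \eqref{main-eq} is a solution in $C(x,c)\setminus C(x)$, where $c$ is an indeterminate fixed by $\sigma$.

\begin{cor}\label{general-cor}
In cases \textup{(S)} and \textup{(Q)} with $C=\Qbar$, one can decide whether \eqref{main-eq} has a strong rational general solution, and compute one if it does.
\end{cor}

\begin{proof}
Such a solution is the same as a nonconstant rational map from $\PP^1$ to one of the finitely many nonempty $V_s$. It is enough to show that $\dim V_s\leq1$, for we can then look for a component of genus zero and parametrize it.

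Let $g\in C(V)(x)$ be the generic point of a component $V$ of $V_s$. We may assume that $P$ is irreducible and involves $Z$, since otherwise $V$ is a point. The coefficients of $P$ as a polynomial in $Z$ have only finitely many common zeros $(x,Y)$. Choose $x_0\in C$ so that the points $x_i=\phi^i(x_0)$, for $0\leq i\leq2s$, are distinct, are not poles of $g$, and are not abscissas of these zeros. Then each $g(x_{i+1})$ is algebraic over $C(g(x_i))$. These $2s+1$ values determine $g$, so $\dim V\leq1$.
\end{proof}

\section{Mahler equations}\label{mahler-sec}

In this section $\phi(x)=x^m$ with $m\geq2$. Our aim is the following result.

\begin{thm}\label{mahler-thm}
There is a computable function $\beta=\beta(m,D,H)$ such that every solution $y\in k$ of $P(x,y(x),y(x^m))=0$ has the form $y=\Xi(x,x^j)$, where $j\geq0$ and $\Xi\in C(x,z)$ has degree at most $\beta$ in each variable and satisfies
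\begin{equation}\label{two-eq}
P\bigl(x,\Xi(x,z),\Xi(x^m,z^m)\bigr)=0.
\end{equation}
In particular, if there is a rational solution, there is one of degree at most $\beta(\beta+2)$.
\end{thm}

We call a number \emph{controlled} if it is bounded by a computable function of $(m,D,H)$. If $h(y)$ is controlled we may take $\Xi=y$. So we assume that Proposition~\ref{reduction-prop} applies to $y$, and we write $F=F_{0,N}$.

An element of $\mathcal{F}$ or of $\bar{k}$ is \emph{controlled} if it is a root of a nonzero polynomial over $C[x,Y_0]$ of controlled total degree. A function field is \emph{controlled} if it is generated by a controlled number of controlled elements. Taking resultants shows that the field operations and $\sigma$ preserve control, and that any two controlled elements satisfy a relation of controlled degree over $C[x]$. In particular, if $i$ is controlled, then a controlled function field containing $Y_i$ has controlled size over $Y_i$.

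If such a field has genus zero, then it has a controlled generator. Indeed, for fixed $(n,b)$, the polynomials $G$ in Definition~\ref{size-def} that define geometrically irreducible curves of genus zero form an effectively constructible set. By Tsen's theorem, over every algebraically closed field of characteristic zero this set is the increasing union of the constructible sets of those $G$ that have a birational parametrization of degree at most $1,2,3,\dots$. By compactness the union stabilizes, and quantifier elimination finds the index at which it does.

\subsection{Conjugates under roots of unity}

Let $\zeta^{m^n}=1$. Since $\sigma^nt$ is a uniformizer, there is a unique continuous $C$-automorphism $\tau_\zeta$ of $k((t))$ that sends $x$ to $\zeta x$ and fixes $\sigma^nt$. It fixes the image of $\sigma^n$ pointwise, so it does not depend on $n$. It preserves $\mathcal{F}$, and $\tau_\zeta\sigma=\sigma\tau_{\zeta^m}$. We put
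\[
G_n=\{\tau_\zeta\mid\zeta^{m^n}=1\},\qquad K_n=\prod_{\tau\in G_n}\tau(F),\qquad\text{and}\qquad\delta_n=[K_n:F],
\]
where the product denotes the compositum. Then $K_n^{\sigma^j}$ is the compositum of the $\tau(F^{\sigma^j})$ for $\tau\in G_{n+j}$. In particular $K_n^\sigma\subseteq K_{n+1}$.

Since $G_n$ fixes $Y_n$, the field $K_n$ and the number $\delta_n$ are controlled whenever $n$ is. By Corollary~\ref{genus-cor} with $M=K_{n+1}$, we may assume that each of the controlled fields $K_n$ used below has genus zero, for otherwise $h(y)$ is controlled.

For a function field $L$, put $\deg L=[LF:F]/[LF:L]$. Then $[L':L]=\deg L'/\deg L$ whenever $L\subseteq L'$. We have $\deg L^\sigma=\frac1m\deg L$. We also have $\deg\tau(L)=\deg L$ for $\tau\in G_n$, because $\tau$ preserves $F^{\sigma^n}$.

\begin{lem}\label{conjugate-lem}
Let $0\leq n\leq n'$ and $j\geq 0$.
\begin{enumerate}
\item[(i)] $K_{n'}/K_n$ is a tower of extensions of degree at most $m$.
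\item[(ii)] $2^j\leq[FK_n^{\sigma^j}:K_n^{\sigma^j}]\leq m^j$.
\end{enumerate}
\end{lem}

\begin{proof}
For $i=n',n'-1,\dots,0$ in turn, adjoin to $K_n$ the fields $\tau(F^{\sigma^i})$ with $\tau\in G_{n'}$, one at a time. Those with $i=n'$ already lie in $K_n$. Each later one has degree $m$ over $\tau(F^{\sigma^{i+1}})$, which has already been adjoined. This proves (i).

The upper bound in (ii) holds because $[F:F^{\sigma^j}]=m^j$. If $F\subseteq K_n^\sigma$, then $K_{n+1}\subseteq K_n^\sigma$, because $K_n^\sigma$ is stable under $G_{n+1}$. This would give $\delta_{n+1}\leq\delta_n/m$, which is impossible. Hence $F^{\sigma^i}\not\subseteq K_n^{\sigma^{i+1}}$ for all $i$ and $n$. For $i<j$ we have $F^{\sigma^{i+1}}K_n^{\sigma^j}\subseteq K_{n+j}^{\sigma^{i+1}}$. So the fields $F^{\sigma^i}K_n^{\sigma^j}$, for $0\leq i\leq j$, form a strictly decreasing chain.
\end{proof}

\begin{prop}\label{plateau-prop}
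Let $f(n)>n$ be a computable function of $(n,m,D,H)$. Then either $h(y)$ is controlled, or $K_n=K_{f(n)}$ for some controlled $n$.
\end{prop}

\begin{proof}
Every index below is obtained from $0$ by applying $f$ and $n\mapsto n+1$ a controlled number of times. We may therefore assume that $\delta_{f(n)}\geq2\delta_n$ each time we apply $f$, and we must show that $h(y)$ is controlled.

Let $j$ be least such that $2^j>\max(60,12m)$. Put $J_n=K_n^{\sigma^j}$ and $a_n=[FJ_n:J_n]$. Given $n$, by iterating $f$ we find $n_2>n_1>n+1$ with
\[
\delta_{n_1-1}>24m^2\delta_{n+1}^2\qquad\text{and}\qquad\delta_{n_2}>84m^j\delta_{n_1}.
\]
The sequence $a_n$ is non-increasing and bounded by $m^j$. So, starting from $n=0$ and replacing $n$ with $n_2$ at most $m^j$ times, we arrive at an $n$ with $a_n=a_{n_2}$. By Lemma~\ref{conjugate-lem}, we can apply Lemma~\ref{flat-lem} with $d=m$, $L_0=J_n$, $L_r=J_{n_1}$, $L_\infty=J_{n_2}$, and $L'=FJ_n$; here $L'L_\infty\subseteq K_{n_2+j}$ has genus zero. We obtain a differential $\theta$ on $J_n$ that is flat on $J_{n_1}$.

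Put $M_0=J_{n+1}$, $M'=J_{n_1-1}^\sigma$, and $M=M_0M'\subseteq J_{n_1}$. The differential $\sigma\theta$ is defined on $J_n^\sigma\subseteq M_0\cap M'$ and is flat on $M'$. Moreover,
\[
[M:M']\leq[M_0:J_n^\sigma]\leq m\delta_{n+1}\qquad\text{and}\qquad[M:M_0]\geq\frac{\deg M'}{\deg M_0}=\frac{\delta_{n_1-1}}{m\delta_{n+1}}.
\]
By Lemma~\ref{unique-lem}, $\sigma\theta\in k^\times\theta$. If $\theta$ is elliptic, then $h(y)$ is controlled, by Proposition~\ref{lattes-prop} applied to $J_n\subset J_{n_1}$ with $Y=Y_j$.

Suppose that $\theta$ is toric, and let $\tau\in G_{n_1+j}$. Since $\tau$ fixes $\sigma^{n_1+j}\theta$, we have $\tau\theta\in k^\times\theta$. So $\theta$ is defined on $\tau(J_n)\subseteq J_{n_1}$, and has the same signature there as on $J_n$. These two fields also have the same index in $J_{n_1}$. By Remark~\ref{toric-rem}(1), $\widehat{\tau(J_n)}=\widehat{J}_n$. The fields $\tau(J_n)$ generate $J_{n_1}$, so $J_{n_1}\subseteq\widehat{J}_n$. Hence $\delta_{n_1}\leq2\delta_n$, contrary to the choice of $n_1$.
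\end{proof}

\subsection{Reduction to monomial and autonomous equations}

We embed $\bar{k}$ in the field of Puiseux series in $x$, and extend $\sigma$ to $\bar{k}$ by $\sigma(x^s)=x^{ms}$ for $s\in\mathbb{Q}$. The following fact is well known.

\begin{lem}\label{stable-lem}
A finite extension $k'\subset\bar{k}$ of $k$ with $\sigma^2(k')\subseteq k'$ has the form $C(x^{1/\lambda})$.
\end{lem}

\begin{proof}
Let $\xi=x^{1/\lambda}\in k'$ with $\lambda$ maximal. Then $k'$ is linearly disjoint from the cyclic extension $C(\xi^{1/m^2})$ over $C(\xi)$. Applying $\sigma^2$ and comparing degrees, we see that the cover $k'/C(\xi)$ is its own pullback under $\xi\mapsto\xi^{m^2}$. Its set of branch points in $C^\times$ is finite and equal to its own preimage, so it is empty. Hence $k'$ is generated by a root of $\xi$, and $k'=C(\xi)$ by maximality.
\end{proof}

\begin{prop}\label{shape-prop}
Either $h(y)$ is controlled, or $y=\Theta(\xi,\xi^\kappa)$, where $\kappa\in\mathbb{Z}$, $\xi=x^{1/\lambda}$ with $\lambda$ controlled, and $\Theta\in C(\xi,z)$ has controlled degree.
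\end{prop}

\begin{proof}
Suppose that $K_n=K_{n+1}$, and choose a generator $u\in k[[t]]$ of $K_n$ that is controlled in terms of $n$. Then $Y_0=\Psi(u)$ and $\sigma u=R(u)$, where $\Psi,R\in k(U)$ and $\deg R=m$. With $u_0=u(o)$, we have $y=\Psi(u_0)$ and $\sigma u_0=R(u_0)$.

Put $R_2=R^\sigma\circ R$. For an ordered triple $\mathbf{c}$ of distinct critical points of $R_2$, let $A_{\mathbf{c}}\in\mathrm{PGL}_2(\bar{k})$ send $\mathbf{c}$ to $(0,1,\infty)$. Let $\mathcal{R}$ be the finite, possibly empty, set of maps
\[
A_{\mathbf{c}'}^{\sigma^2}\circ R_2\circ A_{\mathbf{c}}^{-1},
\]
written with monic denominators. There is a computable $Q=Q(n,m,D,H)$ that bounds both $|\mathcal{R}|$ and the heights of the coefficients of these maps. We choose $f(n)>n$ so that $\rho:=m^{f(n)}>Q^2$. By Proposition~\ref{plateau-prop}, we may assume that $K_n=K_{f(n)}$ for a controlled $n$.

We claim that $\mathcal{R}\subset C(U)$. Put $t'=\sigma^{f(n)}t$. There is a unique generator $w$ of $K_n$ with $w\equiv t'\pmod{t'^3}$. Since $G_{f(n)}$ preserves $K_n$ and fixes $t'$, it fixes $w$, and hence also $\sigma^2w$. Thus $\sigma^2w=\tilde{R}_2(w)$, where $\tilde{R}_2$ has coefficients in $C(x^\rho)$. The set $\mathcal{R}$ is unchanged when $u$ is replaced with $w$. It therefore consists of the maps $A'\circ\tilde{R}_2\circ A^{-1}$, where $A$ and $A'$ send triples of critical points of $\tilde{R}_2$ and of $\tilde{R}_2^{\sigma^2}$, respectively, to $(0,1,\infty)$. So $\mathcal{R}$ is stable under $\operatorname{Gal}(\bar{k}/C(x^\rho))$. It follows that the minimal polynomial over $C(x^\rho)$ of a coefficient of a member of $\mathcal{R}$ has coefficients of height at most $Q^2<\rho$. These must be constants, which proves the claim.

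\emph{Case 1: $R_2$ has exactly two critical points $c_1,c_2$.} These are then the critical points of $R$, and $R^{-1}\{\sigma c_1,\sigma c_2\}=\{c_1,c_2\}$. So their field of definition $k'$ is stable under $\sigma$, and $k'=C(\xi)$ by Lemma~\ref{stable-lem}. Choose a controlled $A\in\mathrm{PGL}_2(k')$ that sends $c_1,c_2$ to $0,\infty$. Then $v=A(u_0)$ satisfies
\[
v(\xi^m)=a(\xi)\,v(\xi)^{\pm m}
\]
for a controlled $a\in k'^\times$. If $v$ is $0$ or $\infty$, then $h(y)$ is controlled. Otherwise,
\[
\ord_{\alpha^m}v=\ord_\alpha a\pm m\ord_\alpha v\qquad\text{for every }\alpha\in C^\times.
\]
Let $\Sigma$ be the set of zeros and poles of $v$ in $C^\times$. Each $m$-th root of an element of $\Sigma$ lies in $\Sigma$ or is a zero or pole of $a$. Hence $(m-1)|\Sigma|\leq2\deg a$. Choosing $\alpha$ with $|\ord_\alpha v|$ maximal shows that $(m-1)|\ord_\alpha v|\leq\deg a$. Therefore $v=\xi^\kappa v_1$ with $v_1$ controlled, and we take $\Theta=\Psi(A^{-1}(v_1z))$.

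\emph{Case 2: $R_2$ has at least three critical points.} Choose a triple $\mathbf{c}$, let $k'$ be its field of definition, and put $A=A_{\mathbf{c}}$. By the claim, $A^{\sigma^2}\circ R_2=R_0\circ A$ with $R_0\in C(U)$. This identity determines $A^{\sigma^2}$, which is therefore defined over $k'$. So $\sigma^2(k')\subseteq k'$, and again $k'=C(\xi)$. The element $v=A(u_0)$ satisfies $v(\xi^{m^2})=R_0(v(\xi))$. If $v$ is constant, then $h(y)$ is controlled.

Otherwise, the curve $v(\xi)=v(\xi')$ in $\mathbb{G}_m^2$ is mapped into itself by the $m^2$-th power map. An irreducible curve that is invariant under a power map of exponent at least two is a translate of a subtorus \cite[Lem.~10]{hindry}. Each component of our curve is preperiodic, so it too is such a translate. The functions $\xi$ and $\xi'$ have the same degree on each component, since $v(\xi)=v(\xi')$. Hence each component has an equation $\xi'=c\,\xi^{\pm1}$.

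It follows that $C(\xi)/C(v)$ is Galois, with a cyclic or dihedral group of substitutions of this form. So $v=\gamma(\xi^\kappa)$ or $v=\gamma(\xi^\kappa+c\,\xi^{-\kappa})$, where $\gamma\in\mathrm{PGL}_2(C)$ and $c\in C^\times$. We take for $\Theta$ the value of $\Psi\circ A^{-1}\circ\gamma$ at $z$ or at $z+cz^{-1}$, accordingly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mahler-thm}]
Let $y=\Theta(\xi,\xi^\kappa)$ be as in Proposition~\ref{shape-prop}. Replacing $z$ with $z^{-1}$ if necessary, we may write $\kappa=\lambda j+i$ with $j\geq0$ and $0\leq i<\lambda$. Put $\Theta_1(\xi,z)=\Theta(\xi,\xi^iz)$ and
\[
\Xi(x,z)=\frac1\lambda\sum_{\varepsilon^\lambda=1}\Theta_1(\varepsilon\xi,z)\in C(x,z).
\]
Since $y\in k$, each term takes the value $y$ at $z=x^j$. So $\Xi$ has controlled degree and $\Xi(x,x^j)=y$. The left side of \eqref{two-eq} is a rational function of controlled degree that vanishes at $z=x^j$. Either it vanishes identically, or $j=h(x^j)$ is controlled. In the second case $h(y)$ is controlled, and we replace $\Xi$ with $y$.

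For the last assertion, a nonzero polynomial of degree at most $\beta$ in $x$ cannot vanish at $z=x^{\beta+1}$. So $\Xi(x,x^{\beta+1})$ is defined, and by \eqref{two-eq} it is a solution of degree at most $\beta+\beta(\beta+1)$.
\end{proof}

\begin{rem}
To solve a Mahler equation over a computable field $C$, we compute $\beta$ and then solve \eqref{two-eq} with undetermined coefficients. The rational solutions of \eqref{main-eq} are exactly the functions $\Xi(x,x^j)$ that are defined. Their degrees are unbounded if and only if some $\Xi$ depends on $z$, so this too is decidable.
\end{rem}

\section{Examples}\label{examples-sec}

In each of the following examples $\deg_YP=m\deg_ZP$, so a comparison of degrees gives no bound.

\subsection{Example}
Consider the equation $y(x+1)^2=y(x)^2+2x+1$ and its solution $y=x$. Here $Y_i^2=Y_0^2+2ix+i^2$. So $F_{0,j}/k(Y_0)$ is a multiquadratic extension of degree $2^j$ with $2j$ branch points, and $F_{0,j}$ has genus $1+2^{j-1}(j-2)$. The curve $P=0$ is a conic, but the next two curves have genus $1$ and $5$. The results of \S\ref{genus-sec} apply.

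\subsection{Example}\label{riccati-ex}
Let $n\geq1$ and $r=(x+n)/x$, and consider
\[
y(x)^2+y(x+1)^2-(r+r^{-1})\,y(x)y(x+1)+(r-r^{-1})^2=0.
\]
After clearing denominators we may take $D=2$ and $H=4$. The pair $\Psi=U+U^{-1}$, $R=rU$ satisfies the identity in Theorem~\ref{sq-thm}(i). The Riccati equation has the solutions $u_0=c\,x(x+1)\cdots(x+n-1)$ with $c\in C^\times$, and $y=u_0+u_0^{-1}$ has degree $2n$. So the bound in Theorem~\ref{sq-thm}(ii) cannot depend on $D$ and $H$ alone. In case (Q), the same conclusion follows by taking $r=q^n$ and $u_0=cx^n$.

\subsection{Example}
Let $s$ be the abscissa on the elliptic curve $v^2=s^3+s$, which has complex multiplication by $\mathbb{Z}[i]$. Define rational functions $f$ and $g$ of degree $5$ by $f(s(z))=s((2+i)z)$ and $g(s(z))=s((2-i)z)$. The equation $f(y(x+1))=g(y(x))$ has the solution $y=0$, at which both partial derivatives are nonzero. The curve with function field $F_{0,j}$ is birationally parametrized by $s(z)$, through
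\[
Y_l=s\bigl((2-i)^l(2+i)^{j-l}z\bigr)\qquad(0\leq l\leq j).
\]
Thus every $F_{0,j}$ has genus zero and every $d_j$ equals $5$. The differential $(dY_0)^{12}/(Y_0^3+Y_0)^6$ is flat and elliptic on all these fields. This shows that the arguments of \S\ref{flat-sec} cannot be replaced by further iteration.

\subsection{Example}
Consider the Mahler equation $(1-x)\,y(x^2)=(1+x)\,y(x)^2$. The substitution $y=(1-x)v$ turns it into $v(x^2)=v(x)^2$. As in Case~1 of Proposition~\ref{shape-prop}, a nonzero $v$ has no zeros or poles in $C^\times$. So the rational solutions are $0$ and the functions $(1-x)x^j$ with $j\in\mathbb{Z}$. They come from the solutions $\Xi=0$ and $\Xi=(1-x)z^{\pm1}$ of \eqref{two-eq}.

\end{document}
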